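\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage[hidelinks]{hyperref}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\arcoth}{\operatorname{arcoth}}

\begin{document}

\title{Sharp Thermodynamic Bounds on the Asymmetry of Cross-Correlations with Round-Trip Activity and Entropy Production}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every finite Markov network in a steady state, we prove that the entropy production rate $\sigma$ and the normalized asymmetry of cross-correlation $\chi$ obey $\sigma\ge 2\pi\mathcal K|\chi|\tanh(\pi|\chi|/2)$, where $\mathcal K$ is the lowest frequency of round trips between two states. The bound contains neither the size nor the topology of the network, and it is optimal for every $\chi$. It also repairs the recently refuted dissipation-coherence conjecture. A second optimal bound, in terms of the local activity, tightens the two activity bounds proved by Gu and shows what must replace his conjecture for general networks, which we disprove.
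\end{abstract}

\maketitle

\textit{Introduction.---}Entropy production measures how strongly a steady state breaks time-reversal symmetry \cite{schnakenberg,seifert}. It is seldom measured directly, so its relation to visible signs of irreversibility is of basic interest. One such sign is that the correlation between two signals depends on which of them is read first.

Ohga \textit{et al.} bounded the normalized form of this asymmetry by the largest cycle affinity \cite{ohga}. Shiraishi bounded it by the entropy production rate and the geometric extent of the signals \cite{shiraishi23}. Extensions to finite lags \cite{liang,vanvu,raux} and a sharp refinement for signals with finitely many values \cite{ma} followed. Much of this work was motivated by a conjectured minimal cost of coherent oscillations \cite{osb}, which is now known to be false \cite{shiraishi26}.

A bound by the entropy production rate that holds for all observables at once needs a second rate to fix the unit of time. Gu took the dynamical activity for this purpose \cite{gu}. He proved one bound for unicyclic networks, conjectured it for all networks, and proved a second bound in general. Both contain the number of states and the ratio of the largest to the smallest flux, and he raised the problem of finding a simpler relation. Jia recently used the spectral gap and the smallest stationary probability instead \cite{jia}.

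In this Letter we show that the frequency of round trips gives such a relation, with no other parameter and with the best possible function of the asymmetry [Eq.~\eqref{eq:main}]. We also find the exact minimum of the entropy production rate at a given asymmetry, number of states, and smallest local activity [Eq.~\eqref{eq:main2}]. Both bounds are proved for arbitrary topology and arbitrary driving. An explicit family of networks shows that the conjecture of Ref.~\cite{gu} fails by an unbounded factor.

\textit{Setup.---}We study an irreducible Markov jump process on $\mathcal N$ states in its steady state $\boldsymbol p$. The rate from $n$ to $m$ is $W_{mn}$, and $W_{mn}>0$ if and only if $W_{nm}>0$. Such a pair of states is an edge $e$. The one-way flux, current, and local activity are
\begin{equation}
\begin{gathered}
\mathcal T_{mn}=W_{mn}p_n,\\
\mathcal J_e=\mathcal T_{mn}-\mathcal T_{nm},\qquad
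\mathcal A_e=\mathcal T_{mn}+\mathcal T_{nm},
\end{gathered}
\end{equation}
where each edge is oriented from $n$ to $m$ so that $\mathcal J_e\ge0$. The dynamical activity and the entropy production rate are
\begin{equation}
\mathcal A=\sum_e\mathcal A_e,\qquad
\sigma=\sum_e 2\mathcal J_e\artanh\frac{\mathcal J_e}{\mathcal A_e}.
\end{equation}
We write $\mathcal N^*$ for the number of edges, $\mathcal A_{\min}=\min_e\mathcal A_e$, and $\gamma$ for the ratio of the largest to the smallest nonzero flux.

For two state observables, let $C^\tau_{ba}=\langle b(t+\tau)a(t)\rangle$. With derivatives taken at $\tau=0^+$, set $\alpha_{ab}=\partial_\tau(C^\tau_{ba}-C^\tau_{ab})/2$ and $D_a=-\partial_\tau C^\tau_{aa}$. The normalized asymmetry is
\begin{equation}
\chi_{ab}=\frac{\alpha_{ab}}{\sqrt{D_aD_b}} .
\end{equation}
We assume $\alpha_{ab}\neq0$, since otherwise there is nothing to bound. Following Ref.~\cite{ohga}, we place state $m$ at the point $z_m=(a_m,b_m)$ of the plane. Then
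\begin{equation}
\label{eq:slopes}
\alpha_{ab}=\sum_e\mathcal J_e\Omega_e,\qquad
D_a+D_b=\frac12\sum_e\mathcal A_eL_e^2,
\end{equation}
with $\Omega_e=(a_nb_m-a_mb_n)/2$ and $L_e=|z_m-z_n|$.

For disjoint sets of states $U$ and $V$, the \emph{round-trip activity} $\mathcal K(U,V)$ is the long-time number of trips $U\to V\to U$ per unit time. It is half the dynamical activity of a record that registers only alternations between $U$ and $V$. For two single states it is the inverse of their mean commute time. Let $H$ be the convex hull of the points $z_m$, and let $U_k$ be the set of states located at its $k$th corner. We define
\begin{equation}
\mathcal K_{ab}=\min_{k\ne l}\mathcal K(U_k,U_l),\qquad
\mathcal K=\min_{i\ne j}\mathcal K(\{i\},\{j\}).
\end{equation}
A round trip between $i\in U_k$ and $j\in U_l$ contains one between $U_k$ and $U_l$, so $\mathcal K_{ab}\ge\mathcal K$.

Finally, we regard the network as an electrical circuit whose conductances are the logarithmic means of the fluxes,
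\begin{equation}
w_e=\frac{\mathcal J_e}{\ln(\mathcal T_{mn}/\mathcal T_{nm})}\le\frac{\mathcal A_e}2,
\end{equation}
with $w_e=\mathcal A_e/2$ if $\mathcal J_e=0$. Thus $\sigma=\sum_e\mathcal J_e^2/w_e$. The energy of a scalar or vector function of the state is $\mathcal D(f)=\sum_ew_e|f_m-f_n|^2$. The effective resistance $R(U,V)$ is the maximum of $|f_U-f_V|^2/\mathcal D(f)$ over nonconstant real functions that take a single value on $U$ and a single value on $V$ \cite{lyons}. We put $R=\max_{k\ne l}R(U_k,U_l)$.

\textit{Main result.---}Our first bound is
\begin{equation}
\label{eq:main}
\frac{\sigma}{\mathcal K}\ \ge\ \frac{\sigma}{\mathcal K_{ab}}\ \ge\ 2\pi|\chi_{ab}|\tanh\frac{\pi|\chi_{ab}|}{2}.
\end{equation}
The left side is the entropy produced during the longest mean commute time, and it does not depend on the observables. No larger function of $\chi_{ab}$ can appear on the right, at any value of $\chi_{ab}$ (Example 1). Using $\tanh y\ge y/\sqrt{1+y^2}$, we obtain the explicit form
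\begin{equation}
|\chi_{ab}|\le\frac1\pi\sqrt{\frac{\sigma}{\mathcal K}+\frac{\sigma^2}{4\mathcal K^2}},
\end{equation}
which keeps the optimal constants for both small and large $\sigma/\mathcal K$.

Our second bound is
\begin{equation}
\label{eq:main2}
\sigma\ge2\mathcal N\mathcal A_{\min}\,\xi\artanh\xi,\qquad
\xi=|\chi_{ab}|\tan\frac\pi{\mathcal N}<1.
\end{equation}
Equality is attained for every $\mathcal N\ge3$ and every $0<\xi<1$. The bound remains true if $\mathcal N$ is replaced in both places by the length of the longest cycle along which current flows.

Equation~\eqref{eq:main} rests on two further inequalities, each of which has an optimal right side. The first is geometric:
\begin{equation}
\label{eq:geo}
|\chi_{ab}|\le\frac1\pi\sqrt{\sigma R}.
\end{equation}
The second limits how much dissipation can speed up round trips between any two disjoint sets:
\begin{equation}
\label{eq:speed}
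\mathcal K(U,V)\le\frac{y\coth y}{R(U,V)},\qquad y=\frac12\sqrt{\sigma R(U,V)}.
\end{equation}
Equation~\eqref{eq:speed} can be written as $\sigma/\mathcal K(U,V)\ge4y\tanh y$. For the pair of corners with the largest resistance, Eq.~\eqref{eq:geo} gives $y\ge\pi|\chi_{ab}|/2$, and Eq.~\eqref{eq:main} follows. The proofs of Eqs.~\eqref{eq:main2}--\eqref{eq:speed} are given at the end.

We add three remarks. First, $\mathcal K_{ab}$ is obtained by counting passages of the two signals between their extreme joint values. It comes from the same record as $\chi_{ab}$, and no hidden state or transition has to be resolved. Second, the bound is weak if these values are rarely visited, but it applies equally to binned or clipped signals. Third, it holds for a record sampled at intervals $\tau$, with the slopes in $\chi_{ab}$ replaced by finite differences and with round trips counted in that record. To see this, apply Eq.~\eqref{eq:main} to the rate matrix $(e^{\boldsymbol W\tau}-1)/\tau$, whose entropy production rate is at most $\sigma$ \cite{vanvu,ma}.

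\textit{Connection and comparison with previous works.---}The two bounds of Ref.~\cite{gu} are $|\chi_{ab}|\le B_1$, conjectured there for general networks, and $|\chi_{ab}|\le B_2$, where
\begin{equation}
B_1=\frac{\gamma}{\tan\frac{\pi}{\mathcal N}}\sqrt{\frac{\sigma}{2\mathcal A}},\qquad
B_2=\sqrt{\frac{\mathcal N^*\gamma\,\sigma}{2\pi\mathcal A\tan\frac{\pi}{\mathcal N}}}.
\end{equation}
Inserting $\artanh\xi\ge\xi$ and $\mathcal A\le\mathcal N^*\gamma\mathcal A_{\min}$ into Eq.~\eqref{eq:main2} gives
\begin{equation}
\label{eq:compare}
|\chi_{ab}|\le\sqrt{\frac{\mathcal N^*}{\gamma\mathcal N}}\;B_1=\sqrt{\frac{\pi}{\mathcal N}\cot\frac\pi{\mathcal N}}\;B_2 .
\end{equation}
Even this weakened form is strictly below $B_2$ on every network. On unicyclic networks it is $B_1/\sqrt\gamma$. It also proves the conjecture whenever $\gamma\ge\mathcal N^*/\mathcal N$. Without such a condition the conjecture is false (Example 2).

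Jia proved $\chi_{ab}^2\le(1-2p_{\min})\sigma/(4p_{\min}\lambda_s)$, where $\lambda_s$ is the spectral gap of the symmetrized generator and $p_{\min}=\min_mp_m$ [Eq.~(26) of Ref.~\cite{jia}]. Our proof of Eq.~\eqref{eq:geo} also works with the conductances $\mathcal A_e/2$. For these, $\mathcal D(f)\ge\lambda_s\operatorname{Var}f$ and $|f_i-f_j|^2\le(2/p_{\min})\operatorname{Var}f$. Hence $\chi_{ab}^2\le2\sigma/(\pi^2p_{\min}\lambda_s)$, which is stronger for every network with $\mathcal N\ge11$. On a long uniform ring, Jia's bound exceeds $\chi_{ab}^2$ by a factor close to $\mathcal N/4$, while Eq.~\eqref{eq:geo} is asymptotically saturated.

The bounds of Refs.~\cite{shiraishi23,vanvu,raux,ma} use the magnitude of the signals, through an enclosing radius, a cycle perimeter, or higher moments. In particular, Ma \textit{et al.} \cite{ma} obtained the same $\artanh$ factor as in Eq.~\eqref{eq:main2}, with a prefactor that depends on the observables. These results take different data from ours, and we claim no ordering between them and ours. It is also known that irreversibility can only shorten commute times relative to the symmetrized dynamics \cite{doyle,gaudilliere}. Equation~\eqref{eq:speed} is a bound in the opposite direction.

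Our result also constrains spectra. Let $-\lambda_R+i\lambda_I$ be any nonreal eigenvalue of $\boldsymbol W$, and let $Q=|\lambda_I|/(2\pi\lambda_R)$ be its number of coherent oscillations. If $a+ib$ is the left eigenvector, then $2\pi Q=2|\alpha_{ab}|/(D_a+D_b)\le|\chi_{ab}|$ \cite{ohga}. Therefore
\begin{equation}
\label{eq:osb}
\sigma/\mathcal K\ge4\pi^2Q\tanh(\pi^2Q).
\end{equation}
Oberreiter \textit{et al.} conjectured that the entropy produced in one period of the slowest mode is at least $4\pi^2Q$ when $Q\ge1/2\pi$ \cite{osb}. Shiraishi refuted this with a mode confined to rarely visited states \cite{shiraishi26}, and the known valid versions carry a factor that depends on the eigenvector \cite{gu26,ma}. Equation~\eqref{eq:osb} needs no eigenvector. It shows that the conjectured constant is correct on every network once the period is replaced by the longest commute time. The remaining factor $\tanh(\pi^2Q)$ exceeds $0.91$ in the conjectured range, and differs from one by less than $10^{-8}$ for $Q\ge1$.

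\textit{Example 1.---}Take a uniform ring with rates $k_+>k_-$, affinity $\mathcal F=\mathcal N\ln(k_+/k_-)$, and current $\mathcal J$. Place the points $z_m$ on a regular polygon. Then
\begin{equation}
\sigma=\mathcal J\mathcal F,\qquad
|\chi_{ab}|=\cot\frac\pi{\mathcal N}\tanh\frac{\mathcal F}{2\mathcal N}.
\end{equation}
Thus $\xi=\mathcal J/\mathcal A_e$, and Eq.~\eqref{eq:main2} is an equality. The gambler's-ruin formula gives the round-trip activity of two states at distance $d$ as
\begin{equation}
\frac{\mathcal J}{2}\left[\coth\frac{d\mathcal F}{2\mathcal N}+\coth\frac{(\mathcal N-d)\mathcal F}{2\mathcal N}\right].
\end{equation}
For even $\mathcal N$ the minimum is at $d=\mathcal N/2$, so
\begin{equation}
\sigma/\mathcal K=\mathcal F\tanh(\mathcal F/4),\qquad \sigma R=\mathcal F^2/4.
\end{equation}
Antipodal states therefore saturate Eq.~\eqref{eq:speed} exactly. As $\mathcal N\to\infty$ at fixed $\mathcal F$, we have $|\chi_{ab}|\to\mathcal F/2\pi$. Equations~\eqref{eq:main}, \eqref{eq:geo}, and \eqref{eq:osb} then become equalities, for every $\mathcal F$. In the same limit $\sigma/\mathcal A\to0$, so no relation as simple as Eq.~\eqref{eq:main} can hold with the total activity in place of $\mathcal K$.

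\textit{Example 2.---}Let a ring of $n$ states, with rates $1\pm\epsilon$, share one state with a complete graph of $n$ states whose rates are all $1$. Then $\mathcal N=2n-1$ and $\mathcal N^*=n(n+1)/2$. The steady state is uniform, and all local activities are equal. Let $z$ form a regular polygon on the ring and be constant on the complete graph. We find
\begin{equation}
|\chi_{ab}|=\epsilon\cot\frac\pi n,\qquad
\frac{\sigma}{2\mathcal A}=\frac{2\epsilon\artanh\epsilon}{n+1},
\end{equation}
and $\gamma=(1+\epsilon)/(1-\epsilon)$. Consequently,
\begin{equation}
\lim_{\epsilon\to0}\frac{|\chi_{ab}|}{B_1}=\sqrt{\frac{n+1}{2}}\;\frac{\tan[\pi/(2n-1)]}{\tan(\pi/n)}.
\end{equation}
For $n=7$ this is $2\tan(\pi/13)/\tan(\pi/7)>1.02$, so the conjecture fails with 13 states. For large $n$ the ratio grows as $\sqrt{\mathcal N}/4$. This is the worst possible order, since Eq.~\eqref{eq:compare} limits the ratio to $\sqrt{(\mathcal N-1)/2}$. The complete graph raises $\mathcal A$ without contributing to the dissipation or to the signals. In contrast, $\sigma/\mathcal K_{ab}$ keeps the value it has for the bare ring.

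\textit{Derivation.---}Rescaling $a$ and $b$, and changing the sign of $b$, affect neither $|\chi_{ab}|$ nor the sets $U_k$. We may thus assume $D_a=D_b$ and
\begin{equation}
\chi\equiv\chi_{ab}=\frac{2\alpha_{ab}}{D_a+D_b}>0 .
\end{equation}
As in Refs.~\cite{ohga,shiraishi23}, we decompose the current into simple cycles that follow the orientation of the edges: $\mathcal J_e=\sum_{c\ni e}\mathcal J_c$ with $\mathcal J_c>0$. Each cycle traces a closed polygon with perimeter $P_c=\sum_{e\in c}L_e$ and signed area $S_c=\sum_{e\in c}\Omega_e$, and $\alpha_{ab}=\sum_c\mathcal J_cS_c$.

\textit{(i) Proof of Eq.~\eqref{eq:main2}.} This proof uses only that each cycle has at most $\mathcal N$ edges. Put $\mathcal E=\sum_e\mathcal A_eL_e^2$, $\xi_e=\mathcal J_e/\mathcal A_e$, and $\xi_c=\mathcal N^{-1}\sum_{e\in c}\xi_e\in(0,1)$. The isoperimetric inequality for polygons, $4\mathcal N\tan(\pi/\mathcal N)|S_c|\le P_c^2$ \cite{ohga}, and two uses of the Cauchy--Schwarz inequality give
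\begin{equation}
\begin{aligned}
\xi\,\mathcal E&\le\sum_c\frac{\mathcal J_cP_c^2}{\mathcal N},\qquad
\mathcal E\ge\frac{\mathcal A_{\min}P_c^2}{\mathcal N},\\
\mathcal E&\ge\sum_c\mathcal J_c\sum_{e\in c}\frac{L_e^2}{\xi_e}\ge\sum_c\frac{\mathcal J_cP_c^2}{\mathcal N\xi_c}.
\end{aligned}
\end{equation}
In terms of $q_c=\mathcal J_cP_c^2/(\mathcal N\xi_c\mathcal E)$, these read $\sum_cq_c\xi_c\ge\xi$, $\mathcal J_c\ge\mathcal A_{\min}q_c\xi_c$, and $\sum_cq_c\le1$. In particular $\xi<1$. The functions $\artanh u$ and $u\artanh u$ are increasing and convex on $[0,1)$ and vanish at zero. Jensen's inequality therefore yields
\begin{equation}
\begin{aligned}
\sigma&=2\sum_c\mathcal J_c\sum_{e\in c}\artanh\xi_e\ge2\mathcal N\sum_c\mathcal J_c\artanh\xi_c\\
&\ge2\mathcal N\mathcal A_{\min}\sum_cq_c\xi_c\artanh\xi_c\\
&\ge2\mathcal N\mathcal A_{\min}\,\xi\artanh\xi .
\end{aligned}
\end{equation}

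\textit{(ii) Proof of Eq.~\eqref{eq:geo}.} In steps (iii) and (iv) we show that, for any positive conductances, every convex body $B\subset H$ with area $S$ and perimeter $P$ satisfies
\begin{equation}
\label{eq:iso}
2\pi S\le P\sqrt{R\,\mathcal D(z)}.
\end{equation}
Cut the polygon of a cycle $c$ at its self-intersections. This gives simple closed polygons, together with retraced segments of zero area. Passing from a simple polygon to its convex hull cannot decrease the area or increase the perimeter. Hence $2\pi|S_c|\le P_c\sqrt{R\,\mathcal D(z)}$. We sum over cycles and use Cauchy--Schwarz, as in Ref.~\cite{shiraishi23}:
\begin{equation}
2\pi\alpha_{ab}\le\sqrt{R\,\mathcal D(z)}\sum_e\mathcal J_eL_e\le\mathcal D(z)\sqrt{\sigma R}.
\end{equation}
Since $\mathcal D(z)\le D_a+D_b$, Eq.~\eqref{eq:geo} follows. We used only $w_e\le\mathcal A_e/2$ and $\sum_e\mathcal J_e^2/w_e\le\sigma$, which also hold for $w_e=\mathcal A_e/2$.

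\textit{(iii) Proof of Eq.~\eqref{eq:iso}.} Gage's positive-center theorem \cite{gage90} provides an interior point of $B$ such that Bonnesen's inequality
\begin{equation}
\label{eq:bonnesen}
tP\ge S+\pi t^2
\end{equation}
holds for all values $t$ of the support function about that point. These values fill the interval $[r_1,r_2]$ between the least and greatest distances to $\partial B$. Nonsmooth bodies are covered by approximation. We take this point as the origin.

Label the corners of $H$ cyclically and counterclockwise as $z_k$, with polar coordinates $(\rho_k,\vartheta_k)$. Let $2x_k$ be the angle from $z_k$ to $z_{k+1}$, so that $0<x_k<\pi/2$ and $\sum_kx_k=\pi$. Define
\begin{equation}
\begin{gathered}
\bar\rho_k=\frac{\rho_k+\rho_{k+1}}2,\qquad G=\sum_k\bar\rho_k\sin x_k,\\
\mu=1+\frac1{2\pi}\sum_k(\tan x_k-x_k).
\end{gathered}
\end{equation}
The bisector of the $k$th sector meets $\partial H$ at a distance $\rho_k\rho_{k+1}\cos x_k/\bar\rho_k$, which lies between $r_1$ and $\bar\rho_k\cos x_k$. Hence $t_k=\min(\bar\rho_k\cos x_k,r_2)$ belongs to $[r_1,r_2]$. The area of $B$ in this sector is at most $\min(\bar\rho_k^2\sin x_k\cos x_k,\,r_2^2x_k)\le t_k^2\tan x_k$. We now average Eq.~\eqref{eq:bonnesen}, in the manner of Ref.~\cite{gage83}, with the weights $\tan x_k$:
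\begin{equation}
\label{eq:PG}
PG\ge P\sum_kt_k\tan x_k\ge S\sum_k\tan x_k+\pi S=2\pi\mu S .
\end{equation}
It remains to prove $G\le\mu\sqrt{R\,\mathcal D(z)}$.

We use two families of test functions on the corners. For each direction $\omega$, let $f_\omega(k)=\pi/2-d(\vartheta_k,\omega)$, where $d\in[0,\pi]$ is the angular distance. Then $f_{\omega+\pi}=-f_\omega$, and
\begin{equation}
\begin{aligned}
\int\frac{d\omega}{2\pi}f_\omega(k)^2&=\frac{\pi^2}{12},\\
\int\frac{d\omega}{2\pi}[f_\omega(k+1)-f_\omega(k)]^2&=4x_k^2\Big(1-\frac{4x_k}{3\pi}\Big).
\end{aligned}
\end{equation}
The second family compensates for the gaps between corners. For each side $l$, let $\varphi_{lk}\in[0,2\pi-2x_l]$ be the counterclockwise angle from $z_{l+1}$ to $z_k$, and set
\begin{equation}
\begin{gathered}
g_l(k)=\beta_l\exp\frac{i\pi\varphi_{lk}}{2\pi-2x_l},\\
\beta_l=2x_l\theta_l\sqrt{\frac{x_l}{3\pi}},\qquad
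\theta_l=1-\frac{3\pi(x_l-\sin x_l)}{4x_l^2}.
\end{gathered}
\end{equation}
Thus $g_l(l+1)=\beta_l$ and $g_l(l)=-\beta_l$. In step (iv) we verify that
\begin{equation}
\label{eq:norm}
\frac{\pi^2}{12}+\sum_l\beta_l^2\le\mu^2
\end{equation}
and that, for each $k$,
\begin{equation}
\label{eq:edge}
\begin{aligned}
x_k^2\Big(1-\frac{4x_k}{3\pi}\Big)+\beta_k^2+\sum_{l\ne k}\beta_l^2&\sin^2\frac{\pi x_k}{2(\pi-x_l)}\\
&\le\mu^2\sin^2x_k .
\end{aligned}
\end{equation}

Collect all $f_\omega(k)$ and $g_l(k)$ into one vector $\Xi_k$ of a real Hilbert space, with the measure $d\omega/2\pi$ on the first family. By Eq.~\eqref{eq:norm}, we can append a constant coordinate so that $|\Xi_k|=\mu$ for all $k$. The left side of Eq.~\eqref{eq:edge} is $|\Xi_{k+1}-\Xi_k|^2/4$, so the angle between $\Xi_k$ and $\Xi_{k+1}$ is at most $2x_k$. By the triangle inequality on the sphere, the angle between any $\Xi_k$ and $\Xi_l$ is at most that between $z_k$ and $z_l$. The law of cosines then shows that the map $\Phi(z_k)=\rho_k\Xi_k$ stretches distances by at most $\mu$. Kirszbraun's theorem \cite{kirszbraun} extends $\Phi$ to the whole plane with the same Lipschitz constant. Therefore
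\begin{equation}
\label{eq:lip}
\int\frac{d\omega}{2\pi}\mathcal D(\Phi^\omega)+\sum_l\mathcal D(\Phi^l)\le\mu^2\mathcal D(z),
\end{equation}
where $\Phi^\omega$ and $\Phi^l$ are the components that extend $\rho_kf_\omega(k)$ and $\rho_k\operatorname{Re}g_l(k)$.

Next, give the real functions of $z$, modulo constants, the inner product $(\cdot,\cdot)$ associated with $\mathcal D$. Choose vectors $v_k$ in this space such that $(v_k-v_l,f)=f(z_k)-f(z_l)$ for all $f$. By the definition of resistance, $\|v_k-v_l\|^2\le R$. For $\omega=\vartheta_k+2x_ku$ with $0\le u<1$, pick corner $k$ with probability $1-u$ and corner $k+1$ with probability $u$. The vector picked has mean $v_\omega=(1-u)v_k+uv_{k+1}$ and variance $u(1-u)\|v_{k+1}-v_k\|^2$. Pick independently for $\omega$ and $\omega+\pi$. Averaging the squared distance between the two picks gives
\begin{equation}
\label{eq:round}
R\ge\int\frac{d\omega}{2\pi}\|v_\omega-v_{\omega+\pi}\|^2+\sum_l\frac{x_l}{3\pi}\|v_{l+1}-v_l\|^2 .
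\end{equation}
Integration over $u$ in each sector, with $f_{\omega+\pi}=-f_\omega$, gives the first of the identities
\begin{equation}
\begin{aligned}
\int\frac{d\omega}{2\pi}(v_\omega-v_{\omega+\pi},\Phi^\omega)&=\sum_l\bar\rho_l\Big(x_l-\frac{4x_l^2}{3\pi}\Big),\\
\sum_l\sqrt{\frac{x_l}{3\pi}}\,(v_{l+1}-v_l,\Phi^l)&=\sum_l\bar\rho_l\,\frac{4x_l^2}{3\pi}\,\theta_l .
\end{aligned}
\end{equation}
The second follows from $g_l(l+1)=-g_l(l)=\beta_l$. By the choice of $\theta_l$, the two right sides add up to $G$. Cauchy--Schwarz with Eqs.~\eqref{eq:lip} and \eqref{eq:round} gives $G\le\mu\sqrt{R\,\mathcal D(z)}$. With Eq.~\eqref{eq:PG}, this proves Eq.~\eqref{eq:iso}.

\textit{(iv) Proof of Eqs.~\eqref{eq:norm} and \eqref{eq:edge}.} We have $\mu^2\ge1+\sum_l\varepsilon_l$, where
\begin{equation}
\varepsilon_l=\frac{\tan x_l-x_l}{\pi}\ge\frac{x_l^3}{3\pi}\Big(1+\frac25x_l^2\Big).
\end{equation}
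We drop indices when only one angle is involved, and write $s=x-\sin x$. The Taylor bounds $\frac{x^3}6(1-\frac{x^2}{20})\le s\le\frac{x^3}6$ imply $0<\theta\le1-0.344x$ for $x<\pi/2$, and $\theta\le1-0.373x$ for $x\le1$.

Since $\sum_lx_l=\pi$, Eq.~\eqref{eq:norm} follows from $\beta^2\le\varepsilon+(1-\pi^2/12)x/\pi$, that is, from
\begin{equation}
\frac43x^2\theta^2\le\frac{\tan x}{x}-\frac{\pi^2}{12}.
\end{equation}
For $x\ge1$ we have $x\theta\le1/(4\times0.344)$. The left side is then below $0.71$, while the right side is at least $\tan1-\pi^2/12>0.73$. For $x\le1$ the claim follows from the series of $\tan x$ and
\begin{equation}
\begin{aligned}
&\frac43x^2(1-0.373x)^2-\frac{x^2}3-\frac{2x^4}{15}\le x^2(1-0.94x)\\
&\qquad\le\frac{4}{27(0.94)^2}<0.17<1-\frac{\pi^2}{12}.
\end{aligned}
\end{equation}

For Eq.~\eqref{eq:edge}, put $x=x_k$ and $T=\tan(x/2)\le2x/\pi$. The first two terms on its left add up to $\sin^2x+s^2(3\pi/4x-1)$. Using $s/\sin x\le(x^2/6)/(1-x^2/6)$, we find
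\begin{equation}
\frac{s^2}{\sin^2x}\Big(\frac{3\pi}{4x}-1\Big)\le\frac{\pi x^3}{48}\,\frac{1-4x/3\pi}{(1-x^2/6)^2}\le\frac{\pi x^3}{48}.
\end{equation}
The last step holds because $x/3-x^3/36<0.42<4/(3\pi)$ on $[0,\pi/2]$. For the terms with $l\ne k$, set $\nu=\pi/[2(\pi-x_l)]\ge1/2$. Concavity of the sine gives $\sin\nu x\le2\nu\sin(x/2)$. Moreover, $\theta_l\le1-x_l/\pi$ gives $\beta_l^2\nu^2\le x_l^3/3\pi$. Hence
\begin{equation}
\begin{aligned}
\frac{\beta_l^2\sin^2\nu x}{\sin^2x}-\varepsilon_l&\le\frac{x_l^3}{3\pi}(1+T^2)-\varepsilon_l\\
&\le\frac{x_l^3}{3\pi}\Big(T^2-\frac25x_l^2\Big)\le\frac{x_l}{\pi}\,\frac{5T^4}{24}.
\end{aligned}
\end{equation}
The sum of these excesses over $l$ is at most $5T^4/24\le0.035x^4$. Thus Eq.~\eqref{eq:edge} holds if $\pi x^3/48+0.035x^4\le\varepsilon_k$. This is true because $\varepsilon_k-\pi x^3/48\ge0.04(x^3+x^5)\ge0.08x^4$.

\textit{(v) Proof of Eq.~\eqref{eq:speed}.} Merge $U$ into one node $i$ and $V$ into one node $j$, keeping all edges distinct. We use the cable representation of a network \cite{baxter}, in which the edge $e$ becomes an interval of length $1/w_e$. Below, $\int$ is the sum of the integrals over all intervals, and a prime is the derivative along an interval. The current is a function $\mathcal J$ that is constant on each interval, with $\int\mathcal J^2=\sigma$. We write $R_0=R(U,V)$ and assume $\sigma>0$.

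A \emph{flow of strength} $K$ is a function $I$ that is constant on each interval, is conserved at all nodes other than $i$ and $j$, and has net outflow $K$ at $j$. For continuous, piecewise smooth $\psi$,
\begin{equation}
\label{eq:flow}
\int I\psi'=K(\psi_i-\psi_j),\qquad \int I^2\ge K^2R_0 .
\end{equation}
The first relation is summation by parts, and the second is Thomson's principle \cite{lyons}. The current $\mathcal J$ is a flow of strength zero.

For real $\kappa$, let $h_\kappa$ be the continuous solution of $h''+\kappa\mathcal Jh'=0$ with $h(i)=1$ and $h(j)=0$ whose outgoing derivatives sum to zero at every other node. Solving on one interval shows that the outgoing derivative at $n$ toward $m$ is $\mathcal T^\kappa_{mn}[h(m)-h(n)]$, where
\begin{equation}
\mathcal T^\kappa_{mn}=\frac{\kappa(\mathcal T_{mn}-\mathcal T_{nm})}{1-e^{-\kappa(\mathcal T_{mn}-\mathcal T_{nm})/w_e}}>0 .
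\end{equation}
This is understood as $w_e$ when the numerator vanishes. At the nodes, $h_\kappa$ is therefore the probability of reaching $i$ before $j$ in the jump process with fluxes $\mathcal T^\kappa$. It is unique, is smooth in $\kappa$, and lies in $[0,1]$. Let $K_\kappa$ be the sum of its outgoing derivatives at $j$. Since $\mathcal T^1=\mathcal T$, the number $K_1$ is the rate of jumps out of $V$ after which $U$ is reached before $V$. There is one such jump per round trip, so $K_1=\mathcal K(U,V)$.

Fix $\kappa>0$, and write $J=\kappa\mathcal J$, $h=h_\kappa$, and $\tilde h=h_{-\kappa}$. The functions
\begin{equation}
I=h'+J(h-\tfrac12),\qquad \tilde I=\tilde h'-J(\tilde h-\tfrac12)
\end{equation}
are flows of strengths $K_\kappa$ and $K_{-\kappa}$. Evaluating $\int I\tilde h'$ and $\int\tilde Ih'$ with Eq.~\eqref{eq:flow}, and using $\int J(h\tilde h)'=0$, gives
\begin{equation}
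K_\kappa=K_{-\kappa}=\int(h'\tilde h'+Jh\tilde h').
\end{equation}
By Eq.~\eqref{eq:flow}, this integral is stationary under variations of $h$ or $\tilde h$ that vanish at $i$ and $j$. Only its explicit dependence on $\kappa$ contributes to the derivative, so
\begin{equation}
M\equiv\kappa\frac{dK_\kappa}{d\kappa}=\int Jh\tilde h'=-\int J\tilde hh' .
\end{equation}

As in transition path theory \cite{metzner}, consider the current carried by excursions from $i$ back to $i$,
\begin{equation}
I_1=\tilde hh'-h\tilde h'+Jh\tilde h .
\end{equation}
Let $I_0$ be the same expression with $h,\tilde h$ replaced by $1-h,1-\tilde h$. Differentiation shows that $I_1$ is constant on each interval. It is conserved at every node, including $i$, because $K_\kappa=K_{-\kappa}$. The functions $h$ and $\tilde h$ vanish at the same nodes, namely those from which every path to $i$ meets $j$. On any interval ending at such a node, $I_1=0$. On all other intervals $h\tilde h>0$ and
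\begin{equation}
\frac{I_1}{h\tilde h}=J+\Big(\ln\frac{h}{\tilde h}\Big)' .
\end{equation}
Multiply by $I_1$ and integrate over these intervals. The last term drops out by conservation, and $h\tilde h\le1$ gives $\int JI_1\ge\int I_1^2$. Likewise $\int JI_0\ge\int I_0^2$. Since $I-\tilde I=I_1-I_0$, it follows that
\begin{equation}
\label{eq:X}
X\equiv\int J(I_0+I_1)\ge\frac12\int(I-\tilde I)^2 .
\end{equation}
With $Y=\int J^2(h-\frac12)(\tilde h-\frac12)$, direct expansion gives
\begin{equation}
X=\frac{\kappa^2\sigma}2+2Y-4M,\qquad \int I\tilde I=K_\kappa+M-Y .
\end{equation}
We apply Thomson's principle to $(I+\tilde I)/2$, use Eq.~\eqref{eq:X}, and eliminate $Y$:
\begin{equation}
\label{eq:riccati}
\begin{aligned}
K_\kappa^2R_0&\le\int I\tilde I+\frac14\int(I-\tilde I)^2\le\int I\tilde I+\frac X2\\
&=K_\kappa-\kappa\frac{dK_\kappa}{d\kappa}+\frac{\kappa^2\sigma}{4}.
\end{aligned}
\end{equation}

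Now let $y=\sqrt{\sigma R_0}/2$ and $\eta(\kappa)=K_\kappa R_0/(\kappa y)$. Equation~\eqref{eq:riccati} becomes $d\eta/d\kappa\le y(1-\eta^2)$. If $\eta(1)\le1$, then $\eta(1)\le\coth y$ at once. Otherwise $\eta>1$ on all of $(0,1]$, because $\eta$ decreases wherever it exceeds one. In that case $\arcoth\eta$ is positive and has derivative at least $y$, so $\arcoth\eta(1)\ge y$. In both cases $K_1R_0\le y\coth y$, which is Eq.~\eqref{eq:speed}.

\textit{Discussion.---}We have determined the least entropy production compatible with a given asymmetry of cross-correlation for two choices of the reference rate: the round-trip activity [Eq.~\eqref{eq:main}] and the smallest local activity at a fixed number of states [Eq.~\eqref{eq:main2}]. Uniform rings are optimal among all networks in both cases. The total activity is a poor reference, because it can be raised by transitions that affect neither the signals nor the dissipation.

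Some questions remain open. Equation~\eqref{eq:main} is approached only for long rings, and we have not found its optimal form at fixed $\mathcal N$. Nor have we determined the smallest network that violates the conjecture of Ref.~\cite{gu}. The absence of $\mathcal N$ from Eq.~\eqref{eq:main} suggests that it extends to overdamped diffusions with bounded signals, but our proof covers finite networks only. Underdamped and quantum dynamics will require further ideas.

\end{document}
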